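# Sharp error estimates for the finite element approximation of isometric plate bending

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite element methods for nonlinear Kirchhoff plates with the isometry constraint are known to Γ-converge, but no rate of convergence has been proved. We prove rates for the discrete Kirchhoff triangle scheme at smooth stable equilibria of single-layer and bilayer plates. The Hessian error is $O(h)$ if the constraint has a square integrable multiplier, and such a multiplier is necessary for this rate. It fails to exist whenever the normal bending moment is nonzero on a free edge. The sharp rate is then $h^{1/4}$, even for real analytic minimizers. Weakly enforcing zero Gauss curvature restores the rate $h$. We verify all hypotheses for cantilevers under arbitrarily large loads, for helical strips and for anisotropic bilayers. For the isotropic bilayer benchmark, the energy error is of exact order $h^{1/2}$.

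## 1. Introduction

Large bending deformations of a thin plate minimize

$$E(u)=\frac12\int_\Omega|\mathrm{II}(u)-Z|^2-\int_\Omega f\cdot u\qquad\text{subject to }\nabla u^T\nabla u=I .$$

Here $u:\Omega\subset\mathbb R^2\to\mathbb R^3$, $\mathrm{II}$ is the second fundamental form, and $Z$ is a spontaneous curvature, which vanishes for a single layer [12, 18].

**Previous results.** Bartels [1] discretized the problem with discrete Kirchhoff triangles (DKT), imposed the constraint at the vertices, and proved convergence without a rate. Γ-convergence was later proved for bilayers [2, 5], for discontinuous Galerkin methods [7, 8], for shells [17], and in 2026 for a proximal Galerkin method [16].

Bonito, Nochetto and Yang [8, §1.3] note that they know of no error estimates for nonlinear plates undergoing large deformations, and call proving them "a challenging and important endeavor". Keith and Marazzato [16, §3.1] point out that even the existence of a Lagrange multiplier is unknown, for lack of an inf-sup condition. Error estimates are available for harmonic maps [6, 15] and for inextensible curves [3, 4].

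**New results.** To my knowledge, Theorem 1 gives the first error estimates for this problem. Theorem 2 gives matching lower bounds. Theorem 3 constructs the required multipliers for all smooth equilibria of nowhere flat ribbons. Theorem 4 determines the rates in model problems, with no unverified hypotheses.

**Method.** The starting point is the analysis of inextensible curves by Bartels, Deckelnick and Schneider [3]. Because the constraint is quadratic, it enters their estimate through a term quadratic in the error and through the constraint defect *tested against the multiplier*. If the discrete constraint is too weak to make this pairing small, it should be strengthened.

For plates the multiplier can be singular at the boundary. We represent its singular part by a second multiplier, for the Gauss equation; compare [14] for a related multiplier in von Kármán theory. No inf-sup condition is needed.

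We also use conforming companion operators [10] and the usual compactness argument for second-order sufficient conditions [9]. The lower bound is a discrete analogue of the edge boundary layer of thin plates [13], with $h$ in the role of the thickness.

## 2. Setting and results

### The continuous problem

Let $\Omega$ be a bounded connected Lipschitz polygon with outer normal $\nu$. Let $\Gamma_D\subset\partial\Omega$ be a nonempty finite union of closed segments. The rest of the boundary is *free*. Set

$$V=\{v\in H^2(\Omega)^3:\ v=0,\ \nabla v=0\text{ on }\Gamma_D\}.$$

Let $Z$ be a constant symmetric matrix and $f\in W^{2,\infty}(\Omega)^3$. We write $\|\cdot\|$ and $\|\cdot\|_T$ for the $L^2$ norms on $\Omega$ and $T$. Repeated indices are summed.

For a field $\theta=(\theta_1,\theta_2)\in H^1(\Omega)^{3\times2}$ put

$$G(\theta)=\theta^T\theta-I,\qquad n(\theta)=\theta_1\times\theta_2,\qquad A(\theta)_{ij}=\partial_i\theta_j\cdot n(\theta),$$

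$$K(\theta)=\partial_1\theta_1\cdot\partial_2\theta_2-\partial_2\theta_1\cdot\partial_1\theta_2,$$

$$\mathcal E(u,\theta)=\int_\Omega\tfrac12|\nabla\theta|^2-Z:A(\theta)+\tfrac12|Z|^2-f\cdot u .$$

For an isometry $u\in H^2$ we have $\partial_{ij}u=\mathrm{II}_{ij}\,n(\nabla u)$ and $K(\nabla u)=0$. In particular $E(u)=\mathcal E(u,\nabla u)$.

Throughout, $y\in W^{3,\infty}(\Omega)^3$ is a fixed isometry, which also supplies the boundary data. We write

$$n=n(\nabla y),\qquad A=A(\nabla y),\qquad M=A-Z,\qquad S(\xi)=\operatorname{sym}(\nabla y^T\xi).$$

Thus $M$ is the bending moment. The admissible set and the space of infinitesimal bendings are

$$\mathcal A=\{u\in y+V:G(\nabla u)=0\},\qquad \mathcal F=\{v\in V:S(\nabla v)=0\}.$$

For a symmetric field $\sigma\in L^2(\Omega)^{2\times2}$ and $\varphi\in L^\infty(\Omega)$, define

$$\mathcal L_\varphi(u,\theta)=\mathcal E(u,\theta)+\int_\Omega\tfrac12\sigma:G(\theta)+\varphi K(\theta).$$

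This is a continuous cubic polynomial on $L^2\times H^1$. Its expansion at $y$ is

$$\mathcal L_\varphi(y+v,\nabla y+\xi)=E(y)+\mathcal L'_\varphi(v,\xi)+\tfrac12Q_\varphi(\xi)-\int_\Omega Z:A(\xi).\tag{1}$$

With $n'(\xi)=\xi_1\times\partial_2y+\partial_1y\times\xi_2$, the linear and quadratic parts are

$$\mathcal L'_\varphi(v,\xi)=\int_\Omega(M+\varphi\operatorname{cof}A)_{ij}\,n\cdot\partial_i\xi_j+\big(\sigma-(Z:A)I\big):S(\xi)-f\cdot v,$$

$$Q_\varphi(\xi)=\int_\Omega|\nabla\xi|^2+2\varphi K(\xi)+\sigma:\xi^T\xi-2Z_{ij}\big(\partial_i\xi_j\cdot n'(\xi)+\partial_{ij}y\cdot n(\xi)\big).$$

We write $\mathcal E'$ for $\mathcal L'_\varphi$ with $\sigma=0$ and $\varphi=0$.

**Definition.** A pair $(\sigma,\psi)\in L^2\times L^\infty$ is a *multiplier pair* for $y$ if $\mathcal L'_\psi(v,\nabla v)=0$ for all $v\in V\cap W^{2,\infty}$. It is *stable* if

$$\|\psi\|_\infty<1\qquad\text{and}\qquad Q_\psi(\nabla v)>0\quad\text{for all }v\in\mathcal F\setminus\{0\}.$$

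For $\psi=0$ these are the usual Lagrange equation and second-order condition. In general, $Q_\psi(\nabla v)$ is the second derivative of $E$ along any smooth curve in $\mathcal A$ that passes through $y$ with velocity $v$.

### The discrete problem

Consider shape regular triangulations of mesh size $h\le1$ that resolve $\Gamma_D$. The DKT space $W_h$ consists of continuous piecewise reduced cubics with values in $\mathbb R^3$. It contains the quadratic polynomials. Its degrees of freedom are the values and gradients at the vertices $z$, and $I_h$ denotes the corresponding interpolant.

The discrete gradient $\nabla_hw$ is the continuous piecewise quadratic field with the following properties. It equals $\nabla w$ at the vertices. On each edge, its tangential component is that of $\nabla w$ and its normal component is affine.

Let $V_h\subset W_h$ be the subspace whose degrees of freedom vanish on $\Gamma_D$, and let $\int^h$ denote the elementwise vertex quadrature rule. The scheme of [1], in the form given in [5], minimizes

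$$E_h(u_h)=\frac12\|\nabla\nabla_hu_h\|^2+\int^h\Big(\tfrac12|Z|^2-Z:A(\nabla_hu_h)-f\cdot u_h\Big)$$

over

$$\mathcal A_h=\{u_h\in I_hy+V_h:\ G(\nabla u_h(z))=0\text{ for all vertices }z\}.$$

We also introduce the modified energy

$$\widehat E_h(u_h)=E_h(u_h)+\frac1{2h^2}\|K(\nabla_hu_h)\|_{-1,h}^2,\qquad\|g\|_{-1,h}=\sup_{\varphi_h\neq0}\frac{\int_\Omega g\varphi_h}{\|\varphi_h\|_{H^1}}.$$

The supremum is over continuous piecewise affine functions, with no boundary condition. Evaluating it requires one scalar Neumann solve.

The error is measured by

$$\varepsilon(u_h)=\|\nabla\nabla_hu_h-D^2y\|.$$

Constants may depend on the data, on $y$, on the multipliers and on the mesh regularity, but not on $h$.

### Results

**Theorem 1 (upper bounds).** *Let $y$ have a stable multiplier pair $(\sigma,\psi)$. Consider the following cases.*

- *(a) $\psi=0$, $F_h=E_h$ and $\omega=h$.*
- *(b) $\psi\in BV(\Omega)$, $F_h=E_h$ and $\omega=h^{1/4}$.*
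- *(c) $\psi\in W^{1,\infty}(\Omega)$, $F_h=\widehat E_h$ and $\omega=h$.*

*In each case there is $r>0$ such that the following holds for small $h$. The functional $F_h$ attains its minimum on $\{u_h\in\mathcal A_h:\varepsilon(u_h)\le r\}$. Every such minimizer $y_h$ is a local minimizer on $\mathcal A_h$, and*

$$\varepsilon(y_h)\le C\omega,\qquad|F_h(y_h)-E(y)|\le C\omega^2 .$$

*If $y$ is the unique minimizer of $E$ on $\mathcal A$, these bounds hold for all global minimizers of $F_h$ on $\mathcal A_h$.*

**Theorem 2 (lower bounds).** *Let the meshes be quasi-uniform. No multiplier or stability assumption is made.*

*(a) If, along a sequence $h\to0$, there are critical points $y_h$ of $E_h$ on $\mathcal A_h$ with $\varepsilon(y_h)=O(h)$, then $y$ has a multiplier pair with $\psi=0$.*

*(b) Suppose that $\nu\cdot M\nu\ne0$ at an interior point of a free edge. Then there is $c>0$ such that, for small $h$,*

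$$\min_{\mathcal A_h}E_h\le E(y)-ch^{1/2},$$

*and every critical point $y_h$ of $E_h$ on $\mathcal A_h$ satisfies $\varepsilon(y_h)\ge ch^{1/4}$.*

In the next two theorems $\Omega=(0,L)\times(0,1)$. Its *ends* are the sides $x_1=0$ and $x_1=L$.

We call $y$ a *ribbon* if it is smooth on $\overline\Omega$, $A$ vanishes nowhere on $\overline\Omega$, and the rulings cross the strip, the two ends being rulings. Precisely, there is a smooth function $p$ with $p(0)=p(L)=0$ such that $\Phi(t,s)=(t+sp(t),s)$ is a diffeomorphism of $\overline\Omega$ and $A(\Phi(t,s))\,(p(t),1)^T=0$.

**Theorem 3 (existence of multipliers).** *Let $\Gamma_D$ consist of the two ends and let $f$ be smooth. Let $y$ be a ribbon satisfying the Euler–Lagrange equation $\mathcal E'(v,\nabla v)=0$ for all $v\in\mathcal F$. Then $y$ has a multiplier pair that is smooth on $\overline\Omega$, and*

$$\psi=-M_{22}/A_{11}\quad\text{on the free sides}.$$

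*If $|M_{22}|<|A_{11}|$ on the closed free sides, one can take $\|\psi\|_\infty<1$. For $Z=0$ this condition says $|p|<1$.*

**Theorem 4 (model problems).** *Let the meshes be quasi-uniform, and consider the following problems.*

1. *Cantilever: $Z=0$ and $f=f_0e_3$ with any $f_0>0$. The plate is clamped horizontally at $x_1=0$.*
2. *Helical strip: $Z=0$ and $f=0$. Both ends are clamped to a cylinder with $A=k\,a\otimes a$, where $|a|=1$, $0<|a_2|<|a_1|$ and $0<k<k_0(a,L)$.*
3. *Bilayer: $Z=\operatorname{diag}(\alpha,\beta)$ with $0<|\beta|<\alpha$, and $f=0$. The plate is clamped horizontally at $x_1=0$.*

*Each problem has a unique minimizer $y$. For small $h$, global discrete minimizers satisfy:*

| Problem | $\varepsilon$ for $E_h$ | $\min E-\min E_h$ | $\varepsilon$ for $\widehat E_h$ |
|---|---|---|---|
| 1 | $\asymp h$ | $O(h^2)$ | $\asymp h$ |
| 2 and 3 | $\asymp h^{1/4}$ | $\asymp h^{1/2}$ | $\asymp h$ |

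*In the isotropic case $\beta=\alpha$ of Problem 3, the cylinder $y$ is still a minimizer, $\min E-\min E_h\asymp h^{1/2}$, and minimizers of $E_h$ satisfy $\varepsilon\ge ch^{1/4}$.*

**Scope.** Theorems 1–3 assume regularity of $y$. I do not prove an upper bound for the Hessian error when $\|\psi\|_\infty\ge1$, which includes the borderline case $\beta=\alpha$.

## 3. Preliminaries

### Integral identities

For Lipschitz $\varphi$, integration by parts gives

$$\mathcal L'_\varphi(v,\xi)=\int_{\partial\Omega}n\cdot\xi(M+\varphi\operatorname{cof}A)\nu+\int_\Omega N:\xi-f\cdot v,\tag{2}$$

with a field $N$ satisfying $|N|\le C(1+|\sigma|+|\varphi|+|\nabla\varphi|)$.

Define the symmetric bilinear form $B$ by $K(\xi+\zeta)=K(\xi)+B(\xi,\zeta)+K(\zeta)$. Then

$$2|K(\xi)|\le|\nabla\xi|^2,\qquad K(\theta)-K(\zeta)=\tfrac12B(\theta-\zeta,\theta+\zeta).$$

For smooth fields,

$$B(\xi,\zeta)=\partial_1(\xi_1\cdot\partial_2\zeta_2-\xi_2\cdot\partial_2\zeta_1)-\partial_2(\xi_1\cdot\partial_1\zeta_2-\xi_2\cdot\partial_1\zeta_1).$$

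By approximation, all Lipschitz $\varphi,\xi,\zeta$ therefore satisfy

$$\Big|\int_\Omega\varphi B(\xi,\zeta)\Big|\le C\int_\Omega|\nabla\varphi||\xi||\nabla\zeta|+C\|\nabla\zeta\|_\infty\int_{\partial\Omega}|\varphi||\xi|.\tag{3}$$

For smooth $u$ and $G=G(\nabla u)$, differentiation gives the Gauss identity

$$-2K(\nabla u)=\partial_{22}G_{11}-2\partial_{12}G_{12}+\partial_{11}G_{22}.\tag{4}$$

It holds in the sense of distributions for $u\in H^2$. Combining (3) and (4), for $\varphi\in C_c^\infty(\Omega)$, Lipschitz $\theta$ and $u\in W^{2,\infty}$ we obtain

$$\Big|\int_\Omega\varphi K(\theta)\Big|\le C\int_\Omega|D^2\varphi||G(\nabla u)|+|\nabla\varphi||\theta-\nabla u|\big(|\nabla\theta|+|D^2u|\big).\tag{5}$$

### Finite element estimates

For $w\in W_h$, let $Jw\in W^{2,\infty}$ be the reduced Hsieh–Clough–Tocher function with the same degrees of freedom [11, §6.1]. It is $C^1$ and piecewise cubic on the three subtriangles of each element, and its normal derivative is affine on each mesh edge. Consequently

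$$\nabla Jw=\nabla_hw\ \text{ on all mesh edges},\qquad JV_h\subset V.$$

On each triangle $T$, of diameter $h_T$, and for $k=2,3$,

$$|w|+h_T|\nabla_hw|+h_T^2|\nabla\nabla_hw|\le C\max_{z\in T}\big(|w(z)|+h_T|\nabla w(z)|\big),\tag{6}$$

$$|v-I_hv|+h_T|\nabla v-\nabla_hI_hv|+h_T^2|D^2v-\nabla\nabla_hI_hv|\le Ch_T^k\|D^kv\|_{L^\infty(T)},\tag{7}$$

$$\|w-Jw\|_T+h_T\|\nabla_hw-\nabla Jw\|_T+h_T^2\big(\|D^2w\|_T+\|D^2Jw\|_T\big)\le Ch_T^2\|\nabla\nabla_hw\|_T.\tag{8}$$

These follow from scaling and shape regularity. For (7), use that quadratics are reproduced. For (8), note that if $\nabla_hw$ is constant on $T$, then the degrees of freedom are those of an affine function, so the left side vanishes.

For $u_h\in\mathcal A_h$ we always write

$$\theta=\nabla_hu_h,\qquad\eta=\theta-\nabla y,\qquad e=u_h-I_hy,\qquad\delta=\varepsilon(u_h)+h .$$

**Lemma 5.** *Let $u_h\in\mathcal A_h$ satisfy $\varepsilon(u_h)\le R$. With constants depending on $R$:*

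- *(i) $\|\eta\|_{H^1}+\|Je\|_{H^2}\le C\delta$ and $\|\theta\|_\infty+\|\nabla Je\|_\infty\le C$.*
- *(ii) $\|u_h-y-Je\|+\|\eta-\nabla Je\|\le Ch\delta$, and $|\eta-\nabla Je|\le Ch^2$ on $\partial\Omega$.*
- *(iii) $\|G(\theta)\|\le Ch\delta$.*
- *(iv) $|E_h(u_h)-\mathcal E(u_h,\theta)|\le Ch\delta$.*
- *(v) $|E_h'(u_h)v_h-\mathcal E'(v_h,\nabla_hv_h)|\le C\delta\|\nabla\nabla_hv_h\|$ for all $v_h\in V_h$.*

*Proof.* By (7), $\|\nabla\nabla_he\|\le C\delta$. Poincaré's inequality and (8) give the first part of (i). The fields $\theta$ and $\nabla Je$ are bounded at the vertices. By inverse estimates, their oscillations on $T$ are at most $C\|\nabla\theta\|_T$ and $C\|D^2Je\|_T$. This proves (i). Part (ii) follows from (7), (8) and the equality $\nabla Je=\nabla_he$ on edges.

(iii) The piecewise polynomial $G(\theta)$ vanishes at the vertices, so

$$\|G(\theta)\|_T\le Ch_T\|\nabla G(\theta)\|_T.\tag{9}$$

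Since $\nabla y^T\partial_i\nabla y=0$, we have $\partial_iG(\theta)=2\operatorname{sym}(\theta^T\partial_i\eta+\eta^T\partial_i\nabla y)$. Now use (i).

(iv) The quadrature error for an integrand $g$ is at most $C\sum_Th_T^2\|D^2g\|_{L^1(T)}$. For the load term this is $O(h^2)$.

Let $P_T$ be the mean of $D^2y$ on $T$, and let $d_T=\|\nabla\theta-P_T\|_T$. Then $\sum_Td_T^2\le C\delta^2$, and inverse estimates give

$$h_T\|D^2\theta\|_T+h_T\|\nabla\theta-P_T\|_{L^\infty(T)}\le Cd_T .$$

On $T$ we have $|D^2A(\theta)|\le C(|D^2\theta||\nabla\theta|+|\nabla\theta|^3)$. The remaining quadrature error is therefore at most

$$C\sum_T\big(hd_T\|\nabla\theta\|_T+h^2|T|+hd_T^3\big)\le Ch\delta .$$

(v) Put $\xi=\nabla_hv_h$. On $T$, the second derivatives of the linearization of $A(\theta)$ in the direction $\xi$ are bounded by

$$C\big(|D^2\xi||\nabla\theta|+|\nabla\xi||D^2\theta|+|\nabla\xi||\nabla\theta|^2+|\xi||D^2\theta||\nabla\theta|\big).$$

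Use the estimates above, together with $h_T|\nabla\theta|\le C$ and $h_T\|D^2\xi\|_T\le C\|\nabla\xi\|_T$. They bound the quadrature error in $E_h'(u_h)v_h$ by $C\delta\|\xi\|_{H^1}$; the load contributes only $Ch^2\|\xi\|_{H^1}$. Finally, the derivative of $\mathcal E$ does not depend on $u$ and is Lipschitz in $\theta$ on bounded subsets of $H^1$. Part (i) and Poincaré's inequality complete the proof. ∎

## 4. Proof of Theorem 1

**Step 1: the interpolant.** Clearly $I_hy\in\mathcal A_h$ and $\varepsilon(I_hy)\le Ch$. By (2) and (7),

$$\mathcal E'(I_hy-y,\nabla_hI_hy-\nabla y)=O(h^2).$$

Taylor expansion and Lemma 5(iv) give $E_h(I_hy)=E(y)+O(h^2)$. Moreover,

$$K(\nabla_hI_hy)=\tfrac12B(\nabla_hI_hy-\nabla y,\ \nabla_hI_hy+\nabla y).$$

Thus (3), (7) and the trace inequality give $\|K(\nabla_hI_hy)\|_{-1,h}\le Ch^2$. In all three cases,

$$F_h(I_hy)\le E(y)+Ch^2.\tag{10}$$

**Step 2: expansion of the energy.** Let $u_h\in\mathcal A_h$ with $\varepsilon(u_h)\le1$. Let $\varphi$ be Lipschitz with $\|\varphi\|_\infty\le\|\psi\|_\infty$. Since $Je\in V\cap W^{2,\infty}$, the multiplier equation gives

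$$|\mathcal L'_\varphi(Je,\nabla Je)|=|(\mathcal L'_\varphi-\mathcal L'_\psi)(Je,\nabla Je)|\le C\|\psi-\varphi\|\,\delta .$$

By (2) and Lemma 5(ii),

$$|\mathcal L'_\varphi(u_h-y-Je,\ \eta-\nabla Je)|\le C(1+\|\nabla\varphi\|)h\delta .$$

The defect tested against $\sigma$ satisfies $|\int\sigma:G(\theta)|\le Ch\delta$ by Lemma 5(iii). The cubic term in (1) is $O(\delta^3)$. Hence (1) and Lemma 5(iv) yield

$$\Big|E_h(u_h)+\int_\Omega\varphi K(\theta)-E(y)-\tfrac12Q_\varphi(\eta)\Big|\le C\delta\big(h+h\|\nabla\varphi\|+\|\psi-\varphi\|+\delta^2\big).\tag{11}$$

**Step 3: choice of $\varphi$.** We choose $\varphi_h$, independent of $u_h$, such that $\|\varphi_h\|_\infty\le\|\psi\|_\infty$, $\varphi_h\to\psi$ in $L^2$, and

$$F_h(u_h)-E(y)\ge\tfrac12Q_{\varphi_h}(\eta)-C(\omega\delta+\delta^3).\tag{12}$$

In case (a), take $\varphi_h=0$.

In case (c), take the piecewise affine interpolant of $\psi$. Then $\|\varphi_h\|_{H^1}\le C$ and $\|\psi-\varphi_h\|\le Ch$. Young's inequality gives

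$$\int_\Omega\varphi_hK(\theta)\le\frac1{2h^2}\|K(\theta)\|_{-1,h}^2+Ch^2,$$

so (11) implies (12).

In case (b), let $\ell=h^{1/2}$. Choose a cutoff $0\le\chi\le1$ that vanishes within distance $2\ell$ of $\partial\Omega$, equals $1$ beyond distance $3\ell$, and satisfies $|\nabla\chi|\le C/\ell$. The zero extension of $\chi\psi$ is bounded in $BV(\mathbb R^2)\cap L^\infty$, uniformly in $\ell$. Let $\varphi_h\in C_c^\infty(\Omega)$ be its mollification at scale $\ell$. Then

$$\|\psi-\varphi_h\|_{L^1}\le C\ell,\qquad\|D^2\varphi_h\|_{L^1}\le C\ell^{-1},\qquad\|D^k\varphi_h\|_\infty\le C\ell^{-k}\quad(k\le2).$$

Therefore $\|\psi-\varphi_h\|\le C\ell^{1/2}$ and $\|D^2\varphi_h\|\le C\ell^{-3/2}$.

Apply (5) with $u=y+Je$. Lemma 5 gives $\|G(\nabla u)\|+\|\theta-\nabla u\|\le Ch\delta$, so

$$\Big|\int_\Omega\varphi_hK(\theta)\Big|\le Ch\delta(\ell^{-3/2}+\ell^{-1})\le Ch^{1/4}\delta .$$

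Again (11) implies (12).

**Step 4: stability.** We claim that there is $m\in\mathbb N$ such that, for $u_h\in\mathcal A_h$,

$$h\le1/m,\quad\varepsilon(u_h)\le1/m,\quad F_h(u_h)\le F_h(I_hy)\quad\Longrightarrow\quad\varepsilon(u_h)\le m\omega.\tag{13}$$

Otherwise there is a sequence of meshes and admissible functions, satisfying the energy inequality in (13), with $h_k\to0$, $\varepsilon_k\to0$ and $\omega_k/\varepsilon_k\to0$. In particular $\delta_k/\varepsilon_k\to1$. Put $\hat\eta_k=\eta_k/\varepsilon_k$ and $\varphi_k=\varphi_{h_k}$. By (10) and (12),

$$\limsup_kQ_{\varphi_k}(\hat\eta_k)\le0.\tag{14}$$

By Lemma 5(i),(ii), a subsequence satisfies $Je_k/\varepsilon_k\rightharpoonup v$ in $V$ and $\hat\eta_k\rightharpoonup\nabla v$ in $H^1$. The constraint is quadratic:

$$2S(\eta_k)=G(\theta_k)-\eta_k^T\eta_k .$$

Thus $\|S(\hat\eta_k)\|\le C(h_k+\varepsilon_k)\to0$, and $v\in\mathcal F$.

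Set $\xi_k=\hat\eta_k-\nabla v$. Then $\xi_k\to0$ weakly in $H^1$ and strongly in $L^4$, and

$$\|\nabla\xi_k\|^2\to1-\|D^2v\|^2\ge0.$$

Also $\varphi_kD^2v\to\psi D^2v$ in $L^2$. When $Q_{\varphi_k}(\nabla v+\xi_k)$ is expanded, the mixed terms and the lower-order terms in $\xi_k$ therefore tend to zero. Using $2|K(\xi_k)|\le|\nabla\xi_k|^2$, we obtain

$$\liminf_kQ_{\varphi_k}(\hat\eta_k)\ge Q_\psi(\nabla v)+(1-\|\psi\|_\infty)(1-\|D^2v\|^2).$$

The right side is positive whether or not $v=0$. This contradicts (14) and proves (13).

**Step 5: conclusion.** Take $r=1/m$. The set $\{u_h\in\mathcal A_h:\varepsilon(u_h)\le r\}$ is compact and contains $I_hy$ for small $h$. By (13), its minimizers satisfy $\varepsilon(y_h)\le m\omega<r$ for small $h$, so they are local minimizers on $\mathcal A_h$. The energy estimate follows from (10), (12) and $|Q_{\varphi_h}(\eta)|\le C\delta^2$.

Now let $y$ be the unique minimizer of $E$, and let $y_h$ be global minimizers of $F_h$. Since $|n(\theta)|=1$ at the vertices,

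$$F_h(y_h)\ge E_h(y_h)\ge\tfrac12\|\nabla\theta\|^2-C(1+\|\nabla\theta\|).$$

By (10), $\varepsilon(y_h)$ is bounded. Lemma 5 shows that every sequence $h\to0$ has a subsequence with $y_h\to u$ in $L^2$ and $\theta\rightharpoonup\nabla u$ in $H^1$, for some $u\in\mathcal A$.

All terms of $\mathcal E(y_h,\theta)$ other than $\frac12\|\nabla\theta\|^2$ converge. Lower semicontinuity, Lemma 5(iv) and (10) give $E(u)\le E(y)$. Hence $u=y$ and $\|\nabla\theta\|\to\|D^2y\|$. It follows that $\varepsilon(y_h)\to0$, and the first part applies. ∎

## 5. Proof of Theorem 2

The set $\mathcal A_h$ is a product of Euclidean spaces and Stiefel manifolds. Its tangent vectors at $y_h$ are the $v_h\in V_h$ with $\operatorname{sym}(\theta(z)^T\nabla v_h(z))=0$ at all vertices. If $y_h$ is critical and $\varepsilon(y_h)\le1$, Lemma 5(v) gives

$$|\mathcal E'(v_h,\nabla_hv_h)|\le C\delta\|\nabla\nabla_hv_h\|\qquad\text{for all tangent }v_h.\tag{15}$$

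### Part (a)

Here $\delta\le Ch$. An inverse estimate gives

$$\|\eta\|_\infty\le Ch^{-1/2}\|\nabla_he\|_{L^4}+Ch^2\to0.$$

Fix $v\in V\cap W^{2,\infty}$. As in [3], we correct its interpolant to make it tangent. Define $r_h\in V_h$ by

$$r_h(z)=0,\qquad\nabla r_h(z)=\theta(z)\operatorname{sym}(\theta(z)^T\nabla v(z)).$$

Then $v_h=I_hv-r_h$ is tangent, and $\nabla r_h(z)=(\nabla y\,S(\nabla v))(z)+o(1)$ uniformly. By (6), uniformly on $\overline\Omega$,

$$r_h\to0,\qquad|\nabla_hr_h|+h|\nabla\nabla_hr_h|\le C|S(\nabla v)|+o(1),\qquad n^T\nabla_hr_h\to0 .$$

For the last statement, apply (6) to $n(x)\cdot r_h$ with $x\in T$ fixed, and use $n^T\nabla y=0$.

By (2) and (7), $\mathcal E'(I_hv,\nabla_hI_hv)\to\mathcal E'(v,\nabla v)$. The boundary term in (2) for $r_h$ tends to zero, so

$$\limsup|\mathcal E'(r_h,\nabla_hr_h)|\le C\|S(\nabla v)\|.$$

Passing to the limit in (15) gives

$$|\mathcal E'(v,\nabla v)|\le C\|S(\nabla v)\|,$$

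with $C$ independent of $v$. The Hahn–Banach and Riesz theorems provide a symmetric $\sigma\in L^2$ with $\mathcal E'(v,\nabla v)=-\int\sigma:S(\nabla v)$. ∎

### Part (b)

Choose coordinates in which $\Omega$ is locally $\{x_2>0\}$. Choose a smooth $\chi(x_1)$, supported near the given point, with $\int\chi M_{22}(x_1,0)\,dx_1=1$. Choose $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=0$ and $\zeta'(0)=1$. Put

$$\ell=h^{1/2},\qquad w(x)=\ell^2\chi(x_1)\zeta(x_2/\ell).\tag{16}$$

Then

$$|w|\le Ch,\qquad|\nabla w|\le C\ell,\qquad|D^2w|\le C,\qquad\|\nabla w\|_{L^1}\le Ch,$$

$$\int_{\partial\Omega}\nabla w\cdot M\nu=-\ell.\tag{17}$$

The union $\Sigma$ of the triangles meeting $\operatorname{supp}w$ has area at most $C\ell$. It avoids $\Gamma_D$ for small $h$.

*The energy gap.* For $0<t\le1$, let $P=\nabla y+t\,n\otimes\nabla w$. Then $P^TP=I+t^2\nabla w\otimes\nabla w=I+O(t^2h)$. Define $u_h\in\mathcal A_h$ by the nodal values $y+twn$ and the nodal gradients $P(P^TP)^{-1/2}$.

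The function $u_h-I_h(y+twn)$ is supported in $\Sigma$, has zero nodal values, and has nodal gradients $O(th)$. By (6) and (7),

$$|u_h-y|+|\eta-t\,n\otimes\nabla w|\le Ch,\qquad\delta\le C(t\ell^{1/2}+h).$$

Formulas (2) and (17) give $\mathcal E'(u_h-y,\eta)=-t\ell+O(h)$. Taylor expansion and Lemma 5(iv) then yield

$$E_h(u_h)\le E(y)-t\ell+Ct^2\ell+Ch .$$

Fixing $t$ small proves the first claim.

*The error.* Let $y_h$ be critical. We may assume $\varepsilon(y_h)\le\ell^{1/2}$. Let $\tilde n=n(\theta)$, and let $\mu_T$ be its oscillation on $T$. Then $\mu_T\le C\|\nabla\theta\|_T$, so

$$\sum_{T\subset\Sigma}\mu_T^2\le C\big(|\Sigma|+\varepsilon(y_h)^2\big)\le C\ell .$$

Define $v_h\in V_h$ by the nodal values $w\tilde n$ and the nodal gradients $\tilde n\otimes\nabla w$. It is tangent, because $\theta^T\tilde n=0$.

On a triangle $T\subset\Sigma$ with a vertex $z_0$, apply (6) to $v_h-I_h(w\,\tilde n(z_0))$ and apply (7) to $w$. This gives

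$$|v_h|\le Ch,\qquad|\nabla_hv_h-\tilde n\otimes\nabla w|\le C(h+\mu_T),\qquad|\nabla\nabla_hv_h|\le C(1+\mu_T/h).$$

Summing over $T$, we obtain $\|\nabla\nabla_hv_h\|\le C\ell^{1/2}$ and $\|\nabla_hv_h\|_{L^1}\le Ch$.

The trace inequality gives $\|\tilde n-n\|_{L^1(\partial\Omega)}\le C\delta\le C\ell^{1/2}$. There are $O(1/h)$ boundary triangles, so the Cauchy–Schwarz inequality gives

$$\|\nabla_hv_h-n\otimes\nabla w\|_{L^1(\partial\Omega)}\le C\big(h+h^{1/2}\ell^{1/2}+\ell^{3/2}\big)\le C\ell^{3/2}.$$

By (2) and (17), $\mathcal E'(v_h,\nabla_hv_h)=-\ell+O(\ell^{3/2})$. Now (15) implies $\delta\ge c\ell^{1/2}=ch^{1/4}$. Since $\delta=\varepsilon(y_h)+h$, the second claim follows. ∎

**Remark.** In the situation of (b), the field $v=wn$ satisfies $\mathcal E'(v,\nabla v)=-\ell+O(\ell^2)$, whereas $S(\nabla v)=-wA=O(\ell^2)$ uniformly. The classical Lagrange equation, with $\psi=0$, therefore has no solution $\sigma$, even among finite measures on $\overline\Omega$. The helical strip shows that this occurs for a unique, real analytic minimizer of the problem considered in [16].

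## 6. Proof of Theorem 3

Since $A\ne0$ and $A(p,1)^T=0$, we have

$$A_{11}\ne0,\qquad A_{22}=p^2A_{11},\qquad\operatorname{cof}A=A_{11}\,(p,1)\otimes(p,1).$$

In the coordinates $(t,s)$, the vectors $\tau=\partial_1y$, $\rho=\nabla y\,(p,1)^T$ and $n$ depend only on $t$ and form a basis of $\mathbb R^3$. They satisfy $\tau'=kn$ and $\rho'=p'\tau$, where $k(t)=A_{11}(t,0)\ne0$. Let $j=1+sp'>0$ be the Jacobian of $\Phi$.

Let $\mathcal D$ be the space of fields that are smooth on $\overline\Omega$ and vanish near both ends. It is dense in $V$. For $v\in\mathcal D$, put $a=\tau\cdot v$, $b=\rho\cdot v$ and $w=n\cdot v$, regarded as functions of $(t,s)$. Define

$$c_1=a_t-kw,\qquad c_2=b_s,\qquad c_3=ja_s-p'a+b_t,\qquad c_4=w_{ss}.$$

With $S=S(\nabla v)$ and $d=(p,1)^T$, the chain rule gives

$$c_1=jS_{11},\qquad c_2=d\cdot Sd,\qquad c_3=2j\,e_1\cdot Sd,\qquad A_{11}c_4=(\operatorname{cof}A):(n\cdot D^2v).$$

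Call two functionals on $\mathcal D$ *equivalent* if they differ by $\sum_i\iint\lambda_ic_i\,dt\,ds$, with all $\lambda_i$ smooth on $\overline\Omega$. A smooth multiplier pair exists precisely when $\mathcal E'$ is equivalent to zero.

**Reduction.** Integration by parts in $t$ produces no boundary terms. Since second derivatives enter $\mathcal E'$ only through $n\cdot D^2v$, we can write $\mathcal E'(v,\nabla v)$ as an integral of

$$a,\ a_s,\ b,\ b_s,\ w,\ w_s,\ w_{ss}$$

against smooth coefficients.

The function $\bar w=w-\int_0^s(s-s')c_4\,ds'$ is affine in $s$. Hence

$$w_s=\int_0^sc_4\,ds'+\int_0^1(12s'-6)\,\bar w\,ds'.$$

By Fubini's theorem, the terms containing $w_s$ and $w_{ss}$ are equivalent to a term containing only $w$. We remove $w$ by substituting $w=(a_t-c_1)/k$ and integrating by parts in $t$.

Next, with $a_0=a(\cdot,0)$ and $b_0=b(\cdot,0)$, we substitute

$$a=j\Big(a_0+\int_0^sj^{-2}(c_3-b_t)\,ds'\Big),\qquad b=b_0+\int_0^sc_2\,ds'.$$

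Fubini's theorem and integration by parts in $t$ show that $\mathcal E'$ is equivalent to

$$\int_0^L(\mu_1a_0+\mu_2b_0)\,dt$$

for some smooth $\mu_1,\mu_2$.

**Use of the Euler–Lagrange equation.** For arbitrary $a_0,b_0\in C_c^\infty(0,L)$, set

$$a=ja_0-sb_0',\qquad b=b_0,\qquad w=a_t/k .$$

Then $c_1=c_2=c_3=c_4=0$, so the corresponding $v$ belongs to $\mathcal F\cap\mathcal D$. The Euler–Lagrange equation forces $\mu_1=\mu_2=0$. Thus a smooth multiplier pair exists.

**Boundary values.** Test the multiplier equation with $n$ times the function (16), where $\chi\in C_c^\infty(0,L)$ is now arbitrary. Use (2), divide by $\ell$, and let $\ell\to0$. This gives $M_{22}+\psi A_{11}=0$ on $x_2=0$. The same argument applies on $x_2=1$.

Finally, suppose that $|\psi|<1$ on the closed free sides. A cutoff in $x_2$ splits $\psi=\psi_1+\psi_2$, where $\|\psi_1\|_\infty<1$ and $\psi_2$ vanishes near those sides. Linearizing (4) and integrating by parts gives

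$$\int_\Omega\psi_2B(\nabla y,\nabla v)=-\int_\Omega\operatorname{cof}D^2\psi_2:S(\nabla v)\qquad(v\in\mathcal D).$$

Hence $(\sigma-\operatorname{cof}D^2\psi_2,\ \psi_1)$ is also a multiplier pair. ∎

## 7. Proof of Theorem 4

Suppose that $Z=0$ and that the multiplier equation holds on all of $V$. Then (1) gives

$$E(u)-E(y)=\tfrac12Q_\psi(\nabla(u-y))\qquad(u\in\mathcal A).$$

If $\|\psi\|_\infty<1$ and $Q_\psi(\nabla v)>0$ for all $v\in V\setminus\{0\}$, then the pair is stable and $y$ is the unique minimizer. We use this criterion for Problems 1 and 2.

### The cantilever

Let $F(x)=f_0(L-x)$. Let $\phi$ minimize $\int_0^L(\frac12\phi'^2-F\sin\phi)$ subject to $\phi(0)=0$. Replacing $\phi$ by $\min(|\phi|,\pi/2)$, we may assume $0\le\phi\le\pi/2$. The minimizer is smooth and satisfies

$$\phi''=-F\cos\phi,\qquad\phi'(L)=0 .$$

If $\phi=\pi/2$ at some point, then $\phi'=0$ there. Uniqueness for this ODE would give $\phi\equiv\pi/2$, which is impossible. Thus $g=\cos\phi>0$ on $[0,L]$.

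Put

$$\tau=(\cos\phi,0,\sin\phi),\qquad y=\int_0^{x_1}\tau+x_2e_2,\qquad\lambda=F\sin\phi-\phi'^2.$$

Then $-\tau''+\lambda\tau=Fe_3$ and $\tau'(L)=0$. With $\sigma=\lambda\,e_1\otimes e_1$ and $\psi=0$,

$$\mathcal L_0'(v,\nabla v)=\int_\Omega\tau'\cdot\partial_{11}v+(\lambda\tau-Fe_3)\cdot\partial_1v=0\qquad(v\in V).$$

The first component of the equation for $\tau$ reads $g''=\lambda g$, with $g'(L)=0$. Integration by parts therefore gives

$$Q_0(\nabla v)\ge\int_\Omega|\partial_{11}v|^2+\lambda|\partial_1v|^2=\int_\Omega g^2\big|\partial_1(g^{-1}\partial_1v)\big|^2 .$$

This is positive for $v\in V\setminus\{0\}$. Theorem 1(a) and (c) apply.

### The helical strip

Let $b=(-a_2,a_1)$. Up to a rigid motion, the cylinder is

$$y(x)=\big(k^{-1}\sin(k\,a\cdot x),\ b\cdot x,\ k^{-1}(1-\cos(k\,a\cdot x))\big).\tag{18}$$

Set $\psi=-a_2^2/a_1^2$, so that $|\psi|<1$. The constant matrix $P=A+\psi\operatorname{cof}A$ has $P_{22}=0$. Put $q=(P_{11},2P_{12})$.

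We have $\partial_1n=-ka_1\nabla y\,a$. For $v\in V$, integration by parts in $x_1$ gives

$$\int_\Omega P_{ij}\,n\cdot\partial_{ij}v=ka_1\int_\Omega(\nabla y\,a)\cdot(\nabla v\,q).$$

Also $\int_\Omega(\nabla y\,b)\cdot\partial_1v=0$, because $\nabla y\,b$ is constant. Since $b_2=a_1\ne0$, there is $\mu=O(k^2)$ for which

$$\sigma=-ka_1\,a\otimes q+\mu\,b\otimes e_1$$

is symmetric. Then $(\sigma,\psi)$ satisfies the multiplier equation on $V$, and $|\sigma|\le Ck^2$. Hence

$$Q_\psi(\nabla v)\ge(1-|\psi|)\|D^2v\|^2-Ck^2\|\nabla v\|^2,$$

which is positive on $V\setminus\{0\}$ for $k<k_0(a,L)$. As $M_{22}=ka_2^2\ne0$, Theorems 1(b), 1(c) and 2(b) apply.

### The bilayer

Let $0<|\beta|\le\alpha$, and take $y$ from (18) with $a=e_1$ and $k=\alpha$. The minimality of cylinders for such energies is due to Schmidt [18]; we also need stability.

Set $\psi=\beta/\alpha$ and $\sigma=\alpha^2I$. Define

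$$X_{ij}=\partial_i\theta_j-A_{ij}\,n(\theta),\qquad q(X)=|X|^2+2\psi(X_{11}\cdot X_{22}-X_{12}\cdot X_{21}).$$

Then $q(X)\ge(1-|\psi|)|X|^2$. Using $|n(\theta)|^2=1+\operatorname{tr}G(\theta)+\det G(\theta)$, we find

$$\mathcal L_\psi(u,\theta)=\frac12\int_\Omega q(X)+\beta^2-\alpha^2\det G(\theta).\tag{19}$$

Both $X$ and $G$ vanish at $\theta=\nabla y$. Thus $(\sigma,\psi)$ is a multiplier pair and $y$ minimizes $E$ on $\mathcal A$.

Suppose that $|\beta|<\alpha$. Every minimizer has $X=0$. This is an ODE in $x_1$ for its gradient, with prescribed initial values, so the minimizer is unique.

For $v\in\mathcal F$ and $\xi=\nabla v$, (19) gives

$$Q_\psi(\xi)=\int_\Omega q\big((\partial_i\xi_j-A_{ij}\,n'(\xi))_{ij}\big).$$

If this vanishes, then $\xi$ solves a linear homogeneous ODE in $x_1$ with zero initial values, so $v=0$. The pair is therefore stable. Since $M_{22}=-\beta\ne0$, Theorems 1(b), 1(c) and 2(b) apply.

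### The isotropic bilayer

For $\beta=\alpha$, Theorem 2(b) still applies. It remains to show that $\min E_h\ge E(y)-Ch^{1/2}$, where $E(y)=\frac12\alpha^2|\Omega|$.

Let $y_h$ minimize $E_h$. Step 1 of Section 4 and the coercivity bound in Step 5 do not use stability. They show that $\varepsilon(y_h)$ is bounded, so Lemma 5 applies.

Let $W$ be the integrand of $\mathcal E(y_h,\theta)$. The identity behind (19) is pointwise, and $\theta$ is bounded. Hence

$$W+K(\theta)\ge\tfrac12\alpha^2-C|G(\theta)|,\qquad W\ge\tfrac14|\nabla\theta|^2-C .$$

Let $\ell=h^{1/2}$. Choose a smooth $0\le\chi\le1$ that equals $1$ near $\partial\Omega$, is supported within distance $\ell$ of it, and satisfies $|D^k\chi|\le C\ell^{-k}$ for $k\le2$. Put $\varphi=1-\chi^4$. Multiply the two inequalities by $\varphi$ and $1-\varphi$, add, and integrate. With Lemma 5(iii),(iv), this gives

$$E_h(y_h)+\int_\Omega\varphi K(\theta)\ge E(y)+\tfrac14\|\chi^2\nabla\theta\|^2-C\ell.\tag{20}$$

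Apply (5) with $u=Jy_h$. As in Lemma 5(i), $\nabla u$ is bounded. By (8) and (9),

$$\|G(\nabla u)\|_T+\|\theta-\nabla u\|_T\le Ch\|\nabla\theta\|_T .$$

Moreover $h|D^2\varphi|\le C\chi^2$, and $\chi^2(x)\le2\chi^2(x')+Ch$ for $x,x'\in T$. Summing over the triangles that meet $\operatorname{supp}\chi$, we get

$$\Big|\int_\Omega\varphi K(\theta)\Big|\le C\ell^{1/2}\big(\|\chi^2\nabla\theta\|+h\big)+Ch/\ell\le\tfrac14\|\chi^2\nabla\theta\|^2+C\ell .$$

Together with (20), this proves the bound.

### The rate $h$ cannot be improved

In all three problems, $y(x)=\gamma(a\cdot x)$ plus a linear map, with $\gamma$ smooth and $\gamma'''\not\equiv0$. Choose an open set on which $|\gamma'''(a\cdot x)|\ge c$.

By shape regularity, each triangle $T$ in this set has an edge, with unit tangent $t$, for which $|(a\cdot t)^2(a\cdot t^\perp)|\ge c$. Thus $|\partial_t^2(\nabla y\,t^\perp)|\ge c$ on $T$. On the other hand, $\partial_t^2(\theta\,t^\perp)=0$ for every discrete gradient $\theta$, because its normal component is affine on that edge.

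Let $\pi_T$ be a quadratic Taylor polynomial of $\nabla y$ on $T$. Then $|D^2(\theta-\pi_T)|\ge c$. An inverse estimate gives

$$\|\nabla(\theta-\pi_T)\|_T\ge ch|T|^{1/2},\qquad\text{while}\qquad\|\nabla(\pi_T-\nabla y)\|_T\le Ch^2|T|^{1/2}.$$

Summation yields $\varepsilon(u_h)\ge ch$ for every $u_h\in W_h$ and small $h$. This completes the table. ∎
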